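\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\clip}{clip}

\title[Stabilization in the dimension]
{Stabilization in the dimension for continuous graph homomorphisms
of abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\calH_d$ be the class of finite graphs that receive a continuous
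homomorphism from the standard Schreier graph $F(2^{\Z^d})$. These
classes are known to decrease strictly. We prove that a graph of maximum
degree $\Delta\geq2$ which belongs to $\calH_\Delta$ belongs to every
$\calH_d$. We characterize the graphs lying in every $\calH_d$ by a
combinatorial condition on closed walks, and deduce that they form a
$\Sigma^0_1$-complete set. We also prove a threshold theorem. Let
$\sigma(H)$ be the infimum of the stable lengths of the odd elements in
the reduced homotopy group of $H$. If $\sigma(H)<1$, then $H\in\calH_d$
for all $d$. If $\sigma(H)>1$, then $H\notin\calH_d$ for all $d\geq2$.
\end{abstract}
\maketitle

\section{Introduction}
Descriptive combinatorics, which goes back to Kechris, Solecki and
Todorcevic \cite{KST}, asks which problems on definable graphs have
definable solutions. For actions of $\Z^d$ the basic example is the
standard Schreier graph $F(2^{\Z^d})$ on the free part of the shift. In
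\cite[Theorem 4.2]{GJ}, Gao and Jackson colored this graph continuously
with four colors, whatever the value of $d$. In
\cite[Theorem 1.5.1]{GJKS}, Gao, Jackson, Krohne and Seward showed that
three colors are too few once $d\geq2$. They went on to replace complete
graphs by arbitrary targets. All target graphs in this paper are finite
and simple.

\begin{question}[Gao, Jackson, Krohne and Seward]
Let $\calH_d$ be the class of finite graphs that receive a continuous
homomorphism from $F(2^{\Z^d})$. Which graphs belong to $\calH_d$, and
how complex is this class?
\end{question}

For Borel homomorphisms the answer does not depend on $d\geq2$. By a
theorem of Chandgotia and Unger \cite{CU}, the targets are the
nonbipartite graphs. The continuous problem is harder. In
\cite[Sections 3.3--3.5 and 4.4]{GJKS}, a necessary condition and a
sufficient condition for membership in $\calH_2$ were given in terms of
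the reduced homotopy group $\Pi_1^*(H)$, and $\calH_2$ was proved to be
$\Sigma^0_1$-complete. The sufficient condition is that some odd closed
walk has finite order in $\Pi_1^*(H)$. In \cite{Wang}, Wang showed that
this condition suffices in every dimension, that $\calH_d$ is
$\Sigma^0_1$-complete for each $d\geq2$, and that
\[
 \calH_1\supsetneq\calH_2\supsetneq\calH_3\supsetneq\cdots.
\]
So some targets, such as $K_4$, work in all dimensions, while others fail
from some dimension on. These results do not characterize the targets of
the first kind, and they give no bound on the dimension at which a target
of the second kind fails. We solve both problems. Write
\[
 \calH_\infty=\bigcap_{d\geq1}\calH_d.
\]

\begin{theorem}\label{intro:main}
Let $H$ be a finite graph of maximum degree $\Delta\geq2$. If
$H\in\calH_\Delta$, then $H\in\calH_\infty$.
\end{theorem}

By Wang's strict inclusions, $\Delta$ cannot be replaced by a constant.

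To describe $\calH_\infty$ we need one definition. A \emph{row} of period
$q$ is a $q$-periodic walk $r:\Z\to V(H)$. The rows of period $q$ form a
finite directed graph $\calR_q(H)$, in which
\[
 r\to r'\quad\Longleftrightarrow\quad
 r(t)\text{ is adjacent to }r'(t+1)\text{ for every }t.
\]
Every row satisfies $r\to r$, and the shift $(Tr)(t)=r(t+1)$ is an
automorphism with $T^q=1$. Two directed walks in $\calR_q(H)$ are
\emph{homotopic} if they are joined by a sequence of directed walks in
which each step repeats a term, removes such a repetition, or changes one
interior term. Call $r\in\calR_q(H)$ \emph{untwisted} if there is a
directed walk $\alpha$ from $r$ to $Tr$ such that the closed walk
\[
 \alpha\,(T\alpha)\cdots(T^{q-1}\alpha)
\]
is homotopic to the constant walk at $r$.

\begin{theorem}\label{intro:criterion}
A finite graph belongs to $\calH_\infty$ if and only if it has an
untwisted row.
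\end{theorem}

The next theorem decides membership in all the classes $\calH_d$,
$d\geq2$, from one number, except at one critical value. For
$g\in\Pi_1^*(H,b)$, let $|g|$ be the least length of a closed walk at $b$
representing $g$. Call $g$ \emph{odd} if its representatives have odd
length. Put
\[
 \|g\|=\lim_{n\to\infty}\frac{|g^n|}{n},\qquad
 \sigma(H)=\inf\{\|g\|:b\in V(H),\ g\in\Pi_1^*(H,b)\text{ is odd}\},
\]
with $\sigma(H)=\infty$ for bipartite $H$.

\begin{theorem}\label{intro:threshold}
Let $H$ be a finite graph.
\begin{enumerate}
\item If $\sigma(H)<1$, then $H\in\calH_\infty$.
\item If $\sigma(H)>1$, then $H\notin\calH_2$.
\end{enumerate}
\end{theorem}

For example, $\sigma(K_3)=3$ and $\sigma(K_4)=0$. An odd element of
finite order gives $\sigma(H)=0$, so part (1) contains
\cite[Theorem 4.2]{GJ}, \cite[Theorem 3.5.1]{GJKS} and
\cite[Theorem 1.4 and Proposition 7.1]{Wang}. It also applies to graphs
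whose reduced homotopy group is $\Z$. Part (2) is essentially a metric
form of the necessary condition of \cite{GJKS}. What is new is that the
two conditions now meet. In particular, every graph in
$\calH_2\setminus\calH_\infty$ has $\sigma(H)=1$.

The definition of $\calH_\infty$ and the earlier results show only that
it is a $\Pi^0_2$ set. Theorem~\ref{intro:criterion} shows that it is
computably enumerable. The reduction of \cite{GJKS}, as stated in
\cite[Theorem 1.3]{Wang}, gives a $\Sigma^0_1$-complete set $A$ and a
computable sequence of graphs $H_n$ such that $\Pi_1^*(H_n)$ has an odd
element of order two for $n\in A$, and $H_n\notin\calH_2$ for
$n\notin A$. Together with Theorem~\ref{intro:threshold}(1), this gives
the exact complexity.

\begin{corollary}
The class $\calH_\infty$ is $\Sigma^0_1$-complete.
\end{corollary}

Both positive results rest on the marker lemma of
Section~\ref{sec:clocks}. It allows a single homotopy of closed walks to
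produce a homomorphism in any dimension. The idea of passing through an
approximately equivariant map is taken from
\cite[Proposition 6.1]{Wang}, but our construction is different and needs
no induction over cells. For Theorem~\ref{intro:main}, we use the fact
that in dimension $d\geq\Delta$ several neighbors of a point must receive
the same color. Such coincidences either shorten a walk or make certain
edges of $\calR_q(H)$ invertible up to homotopy. In the second case a
cocycle rigidity argument produces an untwisted row.

In the last section we show that both inequalities in
Theorem~\ref{intro:threshold} must be strict. We also prove a
dimension-free bound on continuous chromatic numbers for arbitrary
generating sets.

\section{Preliminaries}

\subsection{Actions and markers}
A \emph{free $\Z^d$-space} is a zero-dimensional Polish space $X$ with a
free continuous action of $\Z^d$. A \emph{positive edge} is a pair
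$(x,x')$ with $x'=e_j\cdot x$ for some standard generator $e_j$. A
continuous homomorphism from $X$ to $H$ is a locally constant map
$c:X\to V(H)$ such that $c(x)\sim c(x')$ on every positive edge, where
$\sim$ denotes adjacency. By \cite[Theorem 1.12]{Bernshteyn}, a coloring
problem given by finitely many forbidden patterns has a continuous
solution on $F(2^{\Z^d})$ if and only if it has one on every free
$\Z^d$-space. We call this \emph{universality}.

For $v\in\Z^d$ put
\[
 |v|=\max_j|v_j|,\qquad h(v)=v_1+\cdots+v_d.
\]
Distances inside an orbit are measured by $|\cdot|$. We take $0\in\N$,
write $\langle s\rangle$ for the distance from $s\in\R$ to $\Z$, and put
$\clip(s)=\min(1,\max(0,s))$.

We use the following standard fact; see
\cite[Lemmas 2.1--2.3]{Bernshteyn}. It is proved by running the greedy
algorithm along a countable partition into clopen independent sets.

\begin{lemma}\label{lem:markers}
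Let $Y$ be a clopen subset of a free $\Z^d$-space and let $L\geq1$. Join
distinct points of $Y$ at distance at most $L$. This graph has a clopen
maximal independent set. If all its degrees are less than $m$, it has a
continuous proper $m$-coloring.
\end{lemma}

For $Y=X$, such an independent set is an \emph{$L$-marker set}. Every
point is within distance $L$ of a marker. A ball of radius $kL$ contains
at most $(2k)^d$ markers, because it is covered by $(2k)^d$ boxes of
diameter $L$.

\subsection{Local rules}
For $E\subseteq\Z^d\setminus\{0\}$, a partial map $\omega$ from $\Z^d$ to
$\{0,1,2\}^E$ is \emph{admissible} if
\[
 \omega(u)_g\neq\omega(u+g)_g
\]
whenever $g\in E$ and both sides are defined. Let $\Omega_E$ be the
compact space of admissible total maps, with the action
$(v\cdot\omega)(u)=\omega(u+v)$.

\begin{lemma}\label{lem:greedy}
Let $\Lambda\leq\Z^d$ be a subgroup disjoint from $E$. Every
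$\Lambda$-invariant admissible partial map extends to a
$\Lambda$-invariant element of $\Omega_E$.
\end{lemma}

\begin{proof}
Fill the missing cosets of $\Lambda$ one at a time. For each $g\in E$, at
most two of the three symbols are forbidden.
\end{proof}

A \emph{local rule for $H$ in dimension $d$} is a continuous map
$c:\Omega_E\to V(H)$, with $E$ finite, such that
$c(\omega)\sim c(e_j\cdot\omega)$ for all $\omega$ and $j$. Its value
depends only on a finite window of $\omega$. By Lemma~\ref{lem:greedy},
finitely many windows taken from elements of $\Omega_E$ and placed far
enough apart occur together in one element of $\Omega_E$.

\begin{lemma}\label{lem:local}
If $H\in\calH_d$, then $H$ has a local rule in dimension $d$.
\end{lemma}

\begin{proof}
As in the proof of \cite[Lemma 7.5]{Wang}, consider
$\Omega_{\Z^d\setminus\{0\}}$. This is a compact free $\Z^d$-space, so by
universality it has a continuous homomorphism to $H$. By compactness, the
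homomorphism factors through the projection onto $\Omega_E$ for some
finite $E$. This projection is surjective and equivariant.
\end{proof}

\subsection{Walks, rows, and homotopies}
A \emph{spur} in $H$ is a walk $(u,v,u)$. A \emph{flip} changes one
interior term of a walk so that the result is again a walk. Two walks in
$H$ are \emph{homotopic} if they are related by flips and by insertions
and deletions of spurs. The homotopy classes form a groupoid $\Pi^*(H)$
under concatenation. Its group at a vertex $b$ is the reduced homotopy
group $\Pi_1^*(H,b)$, the quotient of the fundamental group by the closed
walks of length four; see \cite[Section 3.3]{GJKS} and
\cite[Section 2.2]{Wang}. Homotopy preserves the parity of the length.
The limit $\|g\|$ exists by subadditivity and is unchanged when the base
point is moved along a walk.

The homotopy classes of directed walks in $\calR_q(H)$ form a category
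$\calC_q(H)$, on which $T$ acts. Its morphisms need not be invertible. In
both settings we compose from left to right.

A \emph{padding} of a walk in $H$ is obtained by successively inserting
spurs. A padding of a directed walk in $\calR_q(H)$ is obtained by
repeating terms. The next lemma holds in both settings.

\begin{lemma}\label{lem:padding}
Let $w,w'$ be homotopic closed walks. If $\hat w,\hat w'$ are paddings of
$w,w'$ of the same sufficiently large length $m$, then there are $M\geq1$
and a map $\Psi$ on $\Z\times\{0,\ldots,M\}$ such that:
\begin{enumerate}
\item $\Psi(\cdot,0)$ and $\Psi(\cdot,M)$ are the $m$-periodic extensions
of $\hat w$ and $\hat w'$;
\item there is an edge from $\Psi(i,k)$ to $\Psi(i+1,k')$ whenever
$|k-k'|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a fixed spur, respectively the loop, at the base point. The
flips
\[
 (u,v,u,z)\mapsto(u,z,u,z)\mapsto(u,z,v',z),
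 \qquad\text{respectively}\qquad (u,u,z)\mapsto(u,z,z),
\]
move an insertion one step forward. Hence every padding of a closed walk
$w$ is related by flips to $ws^j$ for some $j$. Fix a homotopy from $w$
to $w'$, and let $m\geq2$ exceed the lengths of all its walks. Append
copies of $s$ to bring each of them to length $m$. Consecutive walks are
now related by flips. So there is a sequence
$\hat w=w_0,\ldots,w_M=\hat w'$ in which consecutive walks differ in at
most one interior term. Let $\Psi(\cdot,k)$ be the periodic extension of
$w_k$. If $|k-k'|\leq1$, then $\Psi(\cdot,k)$ and $\Psi(\cdot,k')$ agree
at $i$ or at $i+1$, which gives (2).
\end{proof}

\section{Clopen markers and two clocks}\label{sec:clocks}

No continuous function on $F(2^{\Z^d})$ increases by one along every
positive edge. We construct two functions which share this task. An
integer clock $a$ is exact on one part of the space. A real clock $\tau$
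is almost exact on the other part, and its speed is everywhere almost
between zero and one. A slowly varying function $\rho$ describes the two
parts, which overlap.

\begin{lemma}[Two clocks]\label{lem:clocks}
Let $X$ be a free $\Z^d$-space and let $0<\eps<1$. There are locally
constant functions $\rho:X\to[0,1]$, $a:X\to\Z$ and $\tau:X\to\R$ such
that, on every positive edge $(x,x')$:
\begin{enumerate}
\item $|\rho(x')-\rho(x)|\leq\eps$;
\item $a(x')=a(x)+1$, unless $\rho(x)=\rho(x')=0$;
\item $|\tau(x')-\tau(x)-1|\leq\eps$, unless $\rho(x)=\rho(x')=1$;
\item $-\eps\leq\tau(x')-\tau(x)\leq1+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=10^d$ and $W=9+4/\eps$, and choose integers
\[
 N\geq 50m^3W/\eps,\qquad L\geq4N^2/\eps.
\]
By Lemma~\ref{lem:markers}, there is an $L$-marker set with a clopen
partition $A_1,\ldots,A_m$ such that distinct points of the same $A_i$
are at distance greater than $5L$.

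\smallskip\noindent
\emph{The integer clock.}
Let $f_i(x)$ be the maximum of $2/3$ and the numbers
\begin{equation}\label{eq:score}
 2-\frac{|v|}{L}+\frac im\Bigl\langle\frac{h(v)}N\Bigr\rangle,
 \qquad\text{where }x\in v\cdot A_i.
\end{equation}
A term exceeding $2/3$ has $|v|<2L$. So if $f_i(x)>2/3$, exactly one
marker attains the maximum. If $f_i>2/3$ at two points within distance
$N$, they use the same marker, since $4L+N\leq5L$. Also
$\max_if_i(x)\geq1$ for every $x$, and
\begin{equation}\label{eq:lipschitz}
 |f_i(u\cdot x)-f_i(x)|\leq\frac{|u|}L+\frac{|h(u)|}N
 \qquad(u\in\Z^d).
\end{equation}
Let $G(x)$ be $N$ times the difference between the largest and the second
largest entry of $(f_1(x),\ldots,f_m(x))$. By \eqref{eq:lipschitz},
\begin{equation}\label{eq:gap}
 |G(e_j\cdot x)-G(x)|\leq4,\qquad
 |G(e_j\cdot x)-G(e_1\cdot x)|\leq 2N/L.
\end{equation}
Take the least $i$ maximizing $f_i(x)$ and the corresponding vector $v$
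in \eqref{eq:score}. Define
\[
 a(x)=h(v),\qquad \rho(x)=\clip\bigl(\eps(G(x)-4)/4\bigr).
\]
Then (1) holds. Along a positive edge each $f_i$ changes by at most
$2/N$. If $G>4$ at either end, both ends therefore have the same
maximizing index, and they use the same marker. This proves (2).

\smallskip\noindent
\emph{Small gaps are rare.}
We claim that $G<W$ at no more than $\eps N/2$ of any $N$ consecutive
points $(te_1)\cdot x$, $0\leq t<N$. At such a point the two largest
entries exceed $1-W/N>2/3$. So there are $i\neq i'$ with
\begin{equation}\label{eq:tie}
 f_i,f_{i'}>2/3,\qquad |f_i-f_{i'}|<W/N.
\end{equation}
Fix $i,i'$. All of the $N$ points satisfying \eqref{eq:tie} use the same
two markers. Consider the difference of the two corresponding expressions
\eqref{eq:score} as a function of a real variable $t\in[0,N-1]$. Each
sawtooth term has at most two break points. On each of the resulting
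intervals, of which there are at most five, the difference of the
sawtooth terms is affine with slope at least $1/(mN)$ in absolute value.
The remaining terms have Lipschitz constant at most $2/L\leq1/(2mN)$.
Hence the solutions of \eqref{eq:tie} in one interval form a set of
diameter at most $4mW$, and there are at most $5mW$ of them. Summing over
the intervals and the pairs $i,i'$ gives at most $25m^3W\leq\eps N/2$
points.

\smallskip\noindent
\emph{The real clock.}
Put $b(x)=\clip(W-G(x))$ and
\[
 \tau(x)=\sum_{t=1}^N\frac{N+1-t}{N}\,b\bigl((-te_1)\cdot x\bigr).
\]
Then
\[
 \tau(e_1\cdot x)-\tau(x)
 =b(x)-\frac1N\sum_{t=1}^Nb\bigl((-te_1)\cdot x\bigr),
\]
and the average on the right lies in $[0,\eps/2]$ by the claim. By
\eqref{eq:gap},
\[
 |\tau(e_j\cdot x)-\tau(e_1\cdot x)|\leq2N^2/L\leq\eps/2.
\]
Thus $|\tau(x')-\tau(x)-b(x)|\leq\eps$ on every positive edge, which
gives (4). If $\rho<1$ at either end, then $G(x)<8+4/\eps=W-1$, so
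$b(x)=1$. This gives (3). Each function is determined by finitely many
clopen conditions, and so is locally constant.
\end{proof}

\section{Short odd walks and finite graph targets}\label{sec:short}

We feed the two clocks into a homotopy from a power of an odd closed walk
to a short walk. One end of the homotopy has so much symmetry that the
integer clock is not needed there. The other end moves so slowly that
errors of the real clock do no harm.

\begin{proof}[Proof of Theorem~\ref{intro:threshold}(1)]
Let $\gamma$ be an odd closed walk whose class $g$ satisfies $\|g\|<1$.
Choose $n\geq4$ with $|g^n|<n$. Since $|g^n|\equiv n\pmod2$, there is a
closed walk $\beta$ of length exactly $n-2$ homotopic to $\gamma^n$.
Extend $\beta$ periodically to $\Z$.

Let $\ell\geq n$ be a large odd integer, and put
\[
 \lambda=\frac{n-2}{n\ell},\qquad
 \pi(i)=i-2\Bigl\lfloor\frac{(1-\lambda)i}{2}\Bigr\rfloor.
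\]
Then $\pi(i)\equiv i\pmod2$ and $0\leq\pi(i)-\lambda i<2$. As
$\lambda(\ell+2)\leq1$, it follows that
\begin{equation}\label{eq:slow}
 |\pi(i')-\pi(i)|=1
 \quad\text{whenever $i'-i$ is odd and }|i'-i|\leq\ell+2.
\end{equation}
Indeed, the left side is odd and less than three. Moreover $\pi(0)=0$ and
$\pi(i+n\ell)=\pi(i)+n-2$, because $(1-\lambda)n\ell$ is an even integer.
Every walk in $\Z$ from $0$ to $n-2$ is a padding of the straight one. So
the restriction of $\beta\circ\pi$ to $[0,n\ell]$ is a padding of
$\beta$.

Pad $\gamma$ to length $\ell$ and take the $n$th power. For large $\ell$,
Lemma~\ref{lem:padding} gives a map $\Psi$ with
\[
 \Psi(i+\ell,0)=\Psi(i,0),\qquad \Psi(i,M)=\beta(\pi(i)),
\]
and $\Psi(i,k)\sim\Psi(i\pm1,k')$ for $|k-k'|\leq1$. None of these data
depends on $d$.

Let $X$ be any free $\Z^d$-space. Apply Lemma~\ref{lem:clocks} with
$\eps=1/(\ell M)$, and define
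\[
 c(x)=\Psi\Bigl(\ell a(x)-2\Bigl\lfloor\frac{\ell\tau(x)}2\Bigr\rfloor,\
 \lfloor M\rho(x)\rfloor\Bigr).
\]
This map is locally constant. Consider a positive edge $(x,x')$. We may
assume that $a(x')=a(x)+1$, since otherwise $\rho(x')=0$ and $c(x')$ does
not depend on $a(x')$. The second argument of $\Psi$ changes by at most
one. The first changes by an odd integer $D$ with
\[
 \bigl|D-\ell\bigl(1-\tau(x')+\tau(x)\bigr)\bigr|<2.
\]
If $\rho<1$ at either end, then $|D|<3$ by Lemma~\ref{lem:clocks}(3).
Hence $D=\pm1$ and $c(x)\sim c(x')$. If $\rho=1$ at both ends, then
$|D|\leq\ell+2$ by Lemma~\ref{lem:clocks}(4), and $c(x)\sim c(x')$ by
\eqref{eq:slow}.
\end{proof}

\section{Orthogonal markers and untwisted rows}\label{sec:untwisted}

A directed homotopy is harder to use, because its first argument may only
move forward. The following discrete form of the two clocks meets this
restriction. We round along two marker sets whose nearby points share no
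coordinate. This device is modeled on the orthogonal marker regions of
\cite{GJ}; see also the four-coloring in \cite{HSW}.

\begin{lemma}[Discrete clocks]\label{lem:discrete}
Let $X$ be a free $\Z^d$-space and let $\ell,M\geq1$ be integers. There
are locally constant functions $a,i:X\to\Z$ and $k:X\to\{0,\ldots,M\}$
such that, on every positive edge $(x,x')$, we have $a(x')=a(x)+1$ unless
$k(x)=k(x')=0$, and one of the following holds:
\begin{enumerate}
\item $k(x)=k(x')=M$;
\item $i(x')=i(x)+2\ell$ and $k(x')=k(x)$;
\item $i(x')=i(x)+2\ell+1$ and $|k(x')-k(x)|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=d(6d+2)^d$ and $R=2dK+1$. Let $A_+$ be a $K$-marker set. Let $A_-$
be the clopen set of all $x$ such that $v\cdot x\notin A_+$ whenever
$|v|\leq3dK$ and some coordinate of $v$ is zero. Call $v$ a
\emph{$\pm$-candidate} at $x$ if
\[
 v\in\N^d,\qquad h(v)\leq R,\qquad (-v)\cdot x\in A_\pm.
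\]
Every point has candidates of both signs with $h(v)\leq R-1$. For the
sign $+$, take a marker within distance $K$ of $(-K,\ldots,-K)\cdot x$.
For the sign $-$, consider the $K+1$ points $(-s,\ldots,-s)\cdot x$,
$0\leq s\leq K$. At most $(6d+2)^d$ points of $A_+$ lie within distance
$(3d+1)K$ of $x$. Each shares a coordinate with at most $d$ of these
$K+1$ points. So one of the latter belongs to $A_-$.

Put $\delta=1/(2R)$. Apply Lemma~\ref{lem:clocks} with $\eps$ so small
that $\eta=\eps(\ell+M+5)$ satisfies $\eta R<\delta/2$. In particular
$\eps R<1/4$. Define
\begin{align*}
 u_\pm(x)&=(\ell+\delta)\tau(x)\pm(M+4)\rho(x),\\
 w_\pm(x)&=\max\bigl\{u_\pm((-v)\cdot x)+\ell h(v):
 v\text{ is a $\pm$-candidate at }x\bigr\},
\end{align*}
and let $y_\pm=\lfloor w_\pm\rfloor$.

Call $x$ \emph{low} if $\rho(x)\leq3/4$. Then $\rho<1$ at all points
within $R$ edges of $x$. Along a positive edge between such points,
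$u_\pm$ increases by $\ell+\delta$ with error at most $\eta$. So every
candidate at a low point satisfies
\[
 \bigl|u_\pm((-v)\cdot x)+\ell h(v)-u_\pm(x)+\delta h(v)\bigr|
 \leq\eta h(v)<\delta/2.
\]
A maximizing candidate therefore has the least possible value of $h(v)$,
which is at most $R-1$. It also follows that
\begin{equation}\label{eq:rounding}
 u_\pm(x)-\tfrac12\leq w_\pm(x)\leq u_\pm(x)\qquad(x\text{ low}).
\end{equation}

Suppose that $x$ and $x'=e_j\cdot x$ are both low. If $v$ is maximizing
at $x$, then $v+e_j$ is a candidate at $x'$. This gives the first
inequality in
\[
 w_\pm(x)+\ell\leq w_\pm(x')\leq w_\pm(x)+\ell+1.
\]
The second follows from \eqref{eq:rounding}, since
$\delta+\eta\leq1/2$. If a maximizing candidate $v$ at $x'$ has $v_j>0$,
then $v-e_j$ is a candidate at $x$, and the first inequality is an
equality. This happens for at least one sign. Otherwise there would be
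points of $A_+$ and $A_-$ with the same $j$th coordinate at distance at
most $R\leq3dK$. We conclude that each of $y_+,y_-$ increases by $\ell$
or $\ell+1$, and that they do not both increase by $\ell+1$.

Put $i=y_++y_-$. At low points let
\[
 k=\min\bigl(M,\max(0,\,y_+-y_--2)\bigr),
\]
and elsewhere let $k=M$. An edge with two low ends satisfies (2) or (3).
By \eqref{eq:rounding}, at a low point $y_+-y_-$ differs from
$2(M+4)\rho$ by less than $3/2$. Hence $k=M$ wherever $\rho\geq1/2$, so
every other edge satisfies (1). Likewise $k=0$ wherever $\rho=0$, so the
assertion about $a$ follows from Lemma~\ref{lem:clocks}(2).
\end{proof}

\begin{proposition}\label{prop:untwisted}
If $H$ has an untwisted row, then $H\in\calH_\infty$.
\end{proposition}

\begin{proof}
Let $\alpha$ witness that $r\in\calR_q(H)$ is untwisted. Pad $\alpha$ to
a large even length $2\ell$, and apply Lemma~\ref{lem:padding} to
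$\alpha(T\alpha)\cdots(T^{q-1}\alpha)$ and the constant walk. We obtain
$\Psi:\Z\times\{0,\ldots,M\}\to\calR_q(H)$ with
\[
 \Psi(s+2\ell,0)=T\Psi(s,0),\qquad \Psi(s,M)=r,
\]
and $\Psi(s,k)\to\Psi(s+1,k')$ for $|k-k'|\leq1$.

Given a free $\Z^d$-space, take $a,i,k$ from Lemma~\ref{lem:discrete} and
define
\[
 r_x=T^{a(x)}\Psi\bigl(i(x)-2\ell a(x),\,k(x)\bigr),\qquad c(x)=r_x(0).
\]
Consider a positive edge $(x,x')$. When $k(x')=0$, the row $r_{x'}$
equals $\Psi(i(x'),0)$ and does not depend on $a(x')$. So we may assume
that $a(x')=a(x)+1$. Then
\[
 T^{-1}r_{x'}=T^{a(x)}\Psi\bigl(i(x')-2\ell-2\ell a(x),\,k(x')\bigr).
\]
In cases (1) and (2) of Lemma~\ref{lem:discrete} this row equals $r_x$.
In case (3) it is the head of an edge from $r_x$. Thus
$r_x\to T^{-1}r_{x'}$ in every case, and
\[
 c(x)=r_x(0)\sim(T^{-1}r_{x'})(1)=c(x').\qedhere
\]
\end{proof}

\section{Local cocycles in the plane}\label{sec:cocycles}

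We now extract structure from a given local rule. The tool is a version
of the classical two-path argument for cocycle rigidity; see Schmidt
\cite{Schmidt} and Cohen \cite{Cohen}. Cocycles on spaces of graph
homomorphisms are studied in \cite{CGHO} and \cite{CT}. We give a proof
because we need values in a groupoid.

Write $A^D$ for the closed $D$-neighborhood of $A\subseteq\Z^2$. Let
$\Xi$ be a nonempty shift-invariant set of configurations on $\Z^2$, over
any alphabet. Say that $\Xi$ has the \emph{patching property} if there is
$D\in\N$ such that the following holds. Whenever $\xi,\xi'\in\Xi$ agree
on $A^D\cap(A')^D$, some element of $\Xi$ agrees with $\xi$ on $A$ and
with $\xi'$ on $A'$. This is a relative of the finite extension property
of \cite{BMP}.

A \emph{local cocycle} on $\Xi$ with values in a groupoid consists of
objects $o(\xi)$ and morphisms $\kappa(\xi,p)$ from $o(\xi)$ to
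$o(p\cdot\xi)$, for $p\in\Z^2$, such that
\[
 \kappa(\xi,p+p')=\kappa(\xi,p)\,\kappa(p\cdot\xi,p').
\]
We require that, for some $s$, its values at the four unit vectors $p$
depend only on the restriction of $\xi$ to $[-s,s]^2$.

\begin{lemma}\label{lem:cocycle}
Let $\kappa$ be a local cocycle on a set $\Xi$ with the patching
property. There is a box $Q\subseteq\Z^2$ such that the following holds
for all sufficiently large $m,n$ and all $\xi,\xi',\xi''\in\Xi$.
\begin{enumerate}
\item There is $\zeta\in\Xi$ with $\zeta=\xi$ on $Q$ and
$(n,0)\cdot\zeta=\xi'$ on $Q$.
\item The morphism $\phi_n(\xi,\xi')=\kappa(\zeta,(n,0))$ from $o(\xi)$
to $o(\xi')$ is the same for all such $\zeta$.
\item $\phi_m(\xi,\xi')\,\phi_n(\xi',\xi'')=\phi_{m+n}(\xi,\xi'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=[-s-D,s+D]^2$ and $m,n>2s+4D$. Arbitrary configurations can be
patched on sets at distance greater than $2D$. This gives (1).

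Let $\zeta,\zeta'$ both be as in (1). Let $P$ be the bottom side of the
square $[0,n]^2$, and let $P'$ be the union of its other three sides.
Their $(s+D)$-neighborhoods meet in $Q\cup((n,0)+Q)$, where
$\zeta=\zeta'$. So some $\zeta''\in\Xi$ agrees with $\zeta$ on $P^s$ and
with $\zeta'$ on $(P')^s$. Computing $\kappa(\zeta'',(n,0))$ along $P$
gives $\kappa(\zeta,(n,0))$, and computing it along $P'$ gives
$\kappa(\zeta',(n,0))$. This proves (2).

For (3), patch twice to place the restrictions of $\xi,\xi',\xi''$ to $Q$
at $(0,0)$, $(m,0)$ and $(m+n,0)$. Then apply the cocycle identity.
\end{proof}

Fix a local rule $c:\Omega_E\to V(H)$. Two distinct vectors
$u,v\in\{\pm e_1,\ldots,\pm e_d\}$ are \emph{partners} if
\[
 c(u\cdot\omega)=c(v\cdot\omega)
 \quad\text{for some }\omega\in\Omega_E.
\]

\begin{proposition}\label{prop:length}
Let $c$ be a local rule for $H$ in dimension $d\geq2$. There are a vertex
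$b$ and an odd $g\in\Pi_1^*(H,b)$ with $|g^n|\leq n$ for all large $n$.
If $e_1$ has the partner $-e_1$, or has both partners $e_2$ and $-e_2$,
then $\|g\|<1$.
\end{proposition}

\begin{proof}
View $\Omega_E$ as a set of configurations on the $(e_1,e_2)$-plane, the
symbol at $p$ being the restriction to $\{p\}\times\Z^{d-2}$. By
Lemma~\ref{lem:greedy}, it has the patching property for any $D$ bounding
the norms of the elements of $E$. Let $\kappa(\omega,p)\in\Pi^*(H)$ be
the class of the walk traced by $u\mapsto c(u\cdot\omega)$ along a
lattice path from $0$ to $p$ in this plane. Any two such paths are
related by flips and spurs, so $\kappa$ is a well-defined local cocycle.

Fix $\xi\in\Omega_E$, and put $b=c(\xi)$ and $\psi_n=\phi_n(\xi,\xi)$.
For large $m,n$ we have $\psi_m\psi_n=\psi_{m+n}$. So these elements
commute, and $g=\psi_{n+1}\psi_n^{-1}$ does not depend on $n$. From
$\psi_n^2=\psi_{2n}=g^n\psi_n$ we get $\psi_n=g^n$. Since $\psi_n$ is
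represented by a walk of length $n$, the element $g$ is odd and
$|g^n|\leq n$.

By Lemma~\ref{lem:cocycle}(2), for large $n$ we may compute $\psi_n$ from
a configuration $\zeta$ which also contains one or two prescribed windows
between $0$ and $ne_1$. If $e_1$ and $-e_1$ are partners, choose $\zeta$
so that the straight path traces a walk containing a spur. Then
$|g^n|\leq n-2$. If $e_1$ has the partners $\pm e_2$, choose $\zeta$ so
that
\[
 c(z\cdot\zeta)=c((z+e_1+e_2)\cdot\zeta),\qquad
 c((z'+e_2)\cdot\zeta)=c((z'+e_1)\cdot\zeta),
\]
where $0,z,z',ne_1$ are far apart and lie in this order on the first
axis. Follow the axis to $z$, step up, continue to $z'+e_2$, step down,
and continue to $ne_1$. The resulting walk has length $n+2$ and contains
two disjoint spurs. Again $|g^n|\leq n-2$. In both cases
$\|g\|\leq(n-2)/n<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:threshold}(2)]
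If $H\in\calH_2$, then Lemma~\ref{lem:local} and
Proposition~\ref{prop:length} give $\sigma(H)\leq1$.
\end{proof}

\section{Repeated colors and stabilization}\label{sec:stabilization}

It remains to use partners on three different axes. These need not
shorten any walk in $H$. Instead they make edges between rows invertible.

\begin{lemma}\label{lem:invertible}
Let $r\to r'$ in $\calR_q(H)$. If $r(t_0)=r'(t_0)$ for some $t_0$, then
this edge is an isomorphism of $\calC_q(H)$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$. For $0\leq k<q$ put
\[
 r_k(t)=
 \begin{cases}
 r(t),&0\leq t\leq k,\\
 r'(t),&k<t\leq q.
 \end{cases}
\]
Since $r_k(0)=r_k(q)$, this extends periodically to $\Z$. We have
$r_0=r'$ and $r_{q-1}=r$.

We claim that $r_k(t)\sim r_j(t+1)$ whenever $j\leq k+1$ and
$0\leq t<q$. If $t\leq k$, then $r_k(t)=r(t)$ is adjacent to both
$r(t+1)$ and $r'(t+1)$. If $t>k$, then $t+1>j$, and the two vertices are
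$r'(t)$ and $r'(t+1)$. This proves the claim. So each $r_k$ is a row, and
$r_k\to r_j$ for $j\leq k+1$.

In particular there are edges in both directions between $r_k$ and
$r_{k-1}$. They are mutually inverse in $\calC_q(H)$, because a directed
walk $(u,v,u)$ flips to $(u,u,u)$. Also $(r_k,r_{k-1},r_0)$ flips to
$(r_k,r_k,r_0)$. By induction on $k$, the edge $r_k\to r_0$ is a product
of isomorphisms. Take $k=q-1$.
\end{proof}

\begin{proposition}\label{prop:partners}
Let $c:\Omega_E\to V(H)$ be a local rule in dimension $d\geq3$ for which
$e_1$ has the partners $e_2$ and $e_3$. Then $H$ has an untwisted row.
\end{proposition}

\begin{proof}
For $t\in\Z$, $p\in\Z^2$ and $z=(z_4,\ldots,z_d)\in\Z^{d-3}$, write
\[
 (t,p,z)=te_1+p_1(e_2-e_1)+p_2(e_3-e_1)+\sum_{j\geq4}z_je_j.
\]
In this proof distances refer to the sup norm in these coordinates. We
say that $(t,p,z)$ lies \emph{over} $p$. Put $b_1=(1,0)$ and $b_2=(0,1)$.

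Place windows witnessing the two partnerships far apart on the first
axis. This gives $\omega^*\in\Omega_E$ and integers $t_1,t_2$ with
\begin{equation}\label{eq:coincidence}
 c\bigl((t_i,0,0)\cdot\omega^*\bigr)
 =c\bigl((t_i,b_i,0)\cdot\omega^*\bigr)\qquad(i=1,2).
\end{equation}
Let $B$ be the ball of radius $L$ about zero. Choose $L\geq1$ so large
that $E\subseteq B$ and that \eqref{eq:coincidence} remains true for
every configuration agreeing with $\omega^*$ on $B$. Put $q=(6L+1)^3$.

\smallskip\noindent
\emph{A coincidence on every row.}
A \emph{schedule} is a partial map $\theta$ from $\Z^2$ to $\Z/q\Z$ such
that $\theta(p)$ and $\theta(p')$ have circular distance greater than
$3L$ whenever both are defined and $0<|p-p'|\leq3L$. A point has fewer
than $(6L+1)^2$ such neighbors, and each forbids $6L+1$ values. So every
schedule extends to a total one. The \emph{boxes} of a total schedule are
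the sets
\[
 (t,p,0)+B,\qquad p\in\Z^2,\quad t\equiv\theta(p)\pmod q.
\]
Their centers are more than $3L$ apart, so distinct boxes are more than
$L$ apart.

Let $\Xi$ be the set of pairs $(\omega,\theta)$ such that $\theta$ is a
total schedule, $\omega\in\Omega_E$ is invariant under $qe_1$, and
$\omega$ carries a translate of $\omega^*|_B$ on every box of $\theta$.
It is nonempty by Lemma~\ref{lem:greedy}. Regard $(\omega,\theta)$ as a
configuration on $\Z^2$ whose symbol at $p$ consists of $\theta(p)$ and
the restriction of $\omega$ over $p$. Then $\Xi$ is shift-invariant. The
map
\[
 T(\omega,\theta)=(e_1\cdot\omega,\ \theta-1)
\]
preserves $\Xi$, acts symbol by symbol, and satisfies $T^q=1$.

\smallskip\noindent
\emph{Patching.}
We check the patching property with $D=5L$. Suppose that
$(\omega,\theta)$ and $(\omega',\theta')$ agree on
$A^{5L}\cap(A')^{5L}$. If $p\in A^{2L}$ and $p'\in(A')^{2L}$ are within
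distance $3L$, then both lie in this intersection. So the restriction of
$\theta$ to $A^{2L}$ and the restriction of $\theta'$ to $(A')^{2L}$
together form a schedule. Extend it to a total schedule $\theta''$.

Now prescribe $\omega$ over $A$, prescribe $\omega'$ over $A'$, and
prescribe a translate of $\omega^*|_B$ on each box of $\theta''$. Every
constraint involves two sites within distance $L$, so it suffices to
check these pieces two at a time. Distinct boxes do not interact. A box
within distance $L$ of a site over $A$ has its center over $A^{2L}$. It
is then a box of $\theta$, and its prescribed pattern is a restriction of
$\omega$. The same holds for $A'$ and $\omega'$. Finally, if a site over
$A$ and a site over $A'$ are within distance $L$, then $\omega=\omega'$
at both. Thus the prescriptions define a $qe_1$-invariant admissible
partial map. Lemma~\ref{lem:greedy} extends it to $\omega''$, and
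$(\omega'',\theta'')$ is the required element of $\Xi$.

\smallskip\noindent
\emph{A cocycle of rows.}
For $\xi=(\omega,\theta)\in\Xi$, define $r_\xi\in\calR_q(H)$ by
$r_\xi(t)=c((te_1)\cdot\omega)$. Then $r_{T\xi}=Tr_\xi$. Since
$(1,b_i,0)=e_{i+1}$, we have
\[
 r_\xi\to r_{b_i\cdot\xi}\qquad(i=1,2).
\]
By \eqref{eq:coincidence}, these two rows agree at the times
$t\equiv\theta(0)+t_i\pmod q$. So the edge is an isomorphism, by
Lemma~\ref{lem:invertible}. The two directed walks
\[
 (r_\xi,\ r_{b_1\cdot\xi},\ r_{(b_1+b_2)\cdot\xi}),\qquad
 (r_\xi,\ r_{b_2\cdot\xi},\ r_{(b_1+b_2)\cdot\xi})
\]
differ by a flip. Hence the product of these isomorphisms and their
inverses along a lattice path from $0$ to $p$ depends only on $\xi$ and
$p$. Call it $\kappa(\xi,p)$. This is a local cocycle with values in the
groupoid of isomorphisms of $\calC_q(H)$, and
$\kappa(T\xi,p)=T\kappa(\xi,p)$.

\smallskip\noindent
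\emph{The untwisted row.}
Apply Lemma~\ref{lem:cocycle}, fix a large $n$, and write $\phi=\phi_n$.
By part (2) of that lemma, $\phi(T\xi,T\xi')=T\phi(\xi,\xi')$. By part
(3), the product $\phi(\xi,\xi')\phi(\xi',\xi'')$ does not depend on
$\xi'$. In particular the two expressions in
\[
 \alpha(\xi,\xi')=\phi(\xi,\xi)^{-1}\phi(\xi,\xi')
 =\phi(\xi,\xi')\phi(\xi',\xi')^{-1}
\]
are equal. We have $\alpha(\xi,\xi)=1$ and
\begin{align*}
 \alpha(\xi,\xi')\alpha(\xi',\xi'')
 &=\phi(\xi,\xi)^{-1}\,\phi(\xi,\xi')\phi(\xi',\xi'')\,
   \phi(\xi'',\xi'')^{-1}\\
 &=\phi(\xi,\xi)^{-1}\,\phi(\xi,\xi)\phi(\xi,\xi'')\,
   \phi(\xi'',\xi'')^{-1}
 =\alpha(\xi,\xi'').
\end{align*}
Fix $\xi\in\Xi$, and let $\alpha$ be a directed walk representing
$\alpha(\xi,T\xi)$. It runs from $r_\xi$ to $Tr_\xi$, and $T^j\alpha$
represents $\alpha(T^j\xi,T^{j+1}\xi)$. Therefore
$\alpha(T\alpha)\cdots(T^{q-1}\alpha)$ represents
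$\alpha(\xi,T^q\xi)=1$. So $r_\xi$ is untwisted.
\end{proof}

A signed permutation of the coordinates turns a local rule into another
local rule, with a different set $E$. So
Propositions~\ref{prop:length} and~\ref{prop:partners} apply after any
such change of coordinates.

\begin{proof}[Proof of Theorem~\ref{intro:criterion}]
One direction is Proposition~\ref{prop:untwisted}. Conversely, let
$H\in\calH_\infty$ have maximum degree $\Delta$. Take a local rule $c$ in
dimension $d=2\Delta+1$ and any configuration $\omega$. The $d$ vertices
$c(e_j\cdot\omega)$ are neighbors of $c(\omega)$, so three of them
coincide. Apply Proposition~\ref{prop:partners}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
Let $d\geq2$ and $H\in\calH_d\setminus\calH_\infty$. We show that some
vertex of $H$ has degree at least $d+1$. Take a local rule $c$ in
dimension $d$.

No signed generator has two partners. Otherwise, after a signed
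permutation, $e_1$ has the partner $-e_1$, or the partners $e_2,-e_2$, or
the partners $e_2,e_3$. In the first two cases $H\in\calH_\infty$ by
Proposition~\ref{prop:length} and Theorem~\ref{intro:threshold}(1). In
the third case $H\in\calH_\infty$ by Propositions~\ref{prop:partners}
and~\ref{prop:untwisted}.

Next, there is $\omega$ such that
$c(e_1\cdot\omega)\neq c(u\cdot\omega)$ for every signed generator
$u\neq e_1$. This is clear if $e_1$ has no partner. Suppose that it has
the partner $u$ and that there is no such $\omega$. Then $c$ is invariant
under $u-e_1$. Any two windows can be placed at $0$ and at a large
multiple of $u-e_1$, so $c$ is constant. This is impossible, as $H$ has
no loops.

For this $\omega$, consider the $2d$ vertices $c(u\cdot\omega)$. One of
them occurs only once, and none occurs three times. So at least $d+1$ of
them are distinct, and all are neighbors of $c(\omega)$.
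\end{proof}

We do not know whether the dimension $\Delta$ in
Theorem~\ref{intro:main} can be replaced by a sublinear function of
$\Delta$.

\section{Two further remarks}\label{sec:remarks}

\subsection{The critical value}
The group $\Pi_1^*(H)$ and its parity homomorphism do not determine the
answer, and at $\sigma(H)=1$ every behavior occurs.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item There is $H\in\calH_\infty$ with $\sigma(H)=3/5$ such that
$\Pi_1^*(H)$, like $\Pi_1^*(K_3)$, is infinite cyclic with an odd
generator.
\item For every $d\geq1$ there is $H\in\calH_d\setminus\calH_{d+1}$ with
$\sigma(H)=1$.
\item There is $H\in\calH_\infty$ with $\sigma(H)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take three layers of vertices,
\[
 (\Z/3\Z)\times\{0\},\qquad(\Z/21\Z)\times\{1\},\qquad
 (\Z/21\Z)\times\{2\}.
\]
For each integer $i$, join $(i,k)$ to $(i+1,k')$ whenever $|k-k'|\leq1$.
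Also add the \emph{long edges} from $(i,2)$ to $(i+3,2)$ and $(i+5,2)$.
Each oriented edge has a displacement in $\{\pm1,\pm3,\pm5\}$. The total
displacement of a closed walk is divisible by $3$ and has the parity of
the length.

A closed four-walk avoiding layer $0$ has displacement divisible by $21$
and at most $20$ in absolute value. A closed four-walk meeting layer $0$
uses no long edge, so its displacement is divisible by $6$ and at most
$4$ in absolute value. In both cases it is zero. Hence displacement
defines a homomorphism $\Pi_1^*(H)\to3\Z$.

Every long edge is homotopic to a path of unit steps, by the four-cycles
corresponding to $3=1+1+1$ and $5=3+1+1$. Flips then move any closed walk
based in layer $0$ out of layer $2$, and then out of layer $1$. So
$\Pi_1^*(H)$ is infinite cyclic, generated by the bottom triangle $g$.
Displacement gives $\|g\|\geq3/5$. The closed walk made of $21$ steps of
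size $5$ represents $g^{35}$ after a change of base point. Thus
$\sigma(H)=3/5$, and Theorem~\ref{intro:threshold}(1) applies.

(2) For $d\geq2$ the class $\calH_d\setminus\calH_{d+1}$ is nonempty by
\cite[Proposition 7.7]{Wang}, and its members have $\sigma(H)=1$ by
Theorem~\ref{intro:threshold}. For $d=1$, modify the graph in (1) by
keeping only the seven long edges from $(3i,2)$ to $(3i+3,2)$. The same
argument gives $\sigma(H)=1$. The graph contains a triangle, so it lies
in $\calH_1$ by Lemma~\ref{lem:markers}. If it were in $\calH_2$, then
Proposition~\ref{prop:length} would give, for every large $n$, a closed
walk of length at most $n$ and displacement at least $3n$. Such a walk
consists of $n$ forward long edges, which forces $7\mid n$.

(3) Give $\mathbb C^2$ the norm $\|(z,w)\|_1=|z|+|w|$. Put $\eps=1/25$
and $e(s)=\exp(2\pi\mathrm i s/5)$. Let $V$ be a finite $\eps$-dense
subset of the unit sphere. Draw an arc from $v$ to $v'$ if
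$\|v'-e(1)v\|_1\leq6\eps$, and let $H$ be the underlying graph.

Consider a closed walk of length at most four, and let $j$ be the number
of its forward arcs minus the number of its backward arcs. Then
$|1-e(j)|\leq24\eps<1$, so $j=0$. Hence there are no loops and no pairs
of opposite arcs, and the signed count of arcs defines a homomorphism
from each $\Pi_1^*(H,b)$ to $\Z$. Its values on odd elements are odd, so
$\sigma(H)\geq1$.

On any free $\Z^d$-space, take the functions of Lemma~\ref{lem:clocks}
and put
\[
 f=\bigl(\rho\,e(a),\ (1-\rho)\,e(\tau)\bigr).
\]
This map takes values in the unit sphere, and
$\|f(x')-e(1)f(x)\|_1\leq4\eps$ on every positive edge. Replacing $f(x)$
by a nearest point of $V$, with a fixed rule for ties, gives a continuous
homomorphism to $H$. So $H\in\calH_\infty$, and $\sigma(H)\leq1$ by
Theorem~\ref{intro:threshold}(2).
\end{proof}

\subsection{Other generating sets}
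Let $S\subseteq\Z^d\setminus\{0\}$ be a finite symmetric generating set.
Let $\chi_c(S)$ be the continuous chromatic number of the corresponding
Schreier graph on the free part of $2^{\Z^d}$. Let $\chi_1(S)$ be the
least chromatic number of a Cayley graph $\mathrm{Cay}(\Z,\varphi(S))$,
where $\varphi:\Z^d\to\Z$ is a surjective homomorphism with
$0\notin\varphi(S)$.

\begin{proposition}
For every $d$ and $S$,
\[
 \chi_1(S)\leq\chi_c(S)\leq3\chi_1(S)-2.
\]
\end{proposition}

For the standard generators $\chi_1(S)=2$, and the upper bound is the
theorem of Gao and Jackson.

\begin{proof}
The proof of Lemma~\ref{lem:local} gives a finite $E$ and a continuous
coloring $c$ of $\Omega_E$ with $\chi_c(S)$ colors such that
$c(s\cdot\omega)\neq c(\omega)$ for all $s\in S$. Choose a surjective
$\varphi$ that vanishes nowhere on $E\cup S$. By Lemma~\ref{lem:greedy},
some $\omega\in\Omega_E$ is invariant under $\ker\varphi$. Then
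$\varphi(v)\mapsto c(v\cdot\omega)$ properly colors
$\mathrm{Cay}(\Z,\varphi(S))$. This proves the lower bound.

For the upper bound, let $f:\Z\to\{0,\ldots,k-1\}$ properly color
$\mathrm{Cay}(\Z,\varphi(S))$, where $k=\chi_1(S)$. After a change of
basis we have $\varphi=h$. Let $R$ bound the $\ell^1$-norms of the
elements of $S$, and apply Lemma~\ref{lem:clocks} with $\eps=1/(20R)$.
For $s\in S$, summing along a shortest lattice path gives
$|\rho(s\cdot x)-\rho(x)|\leq1/20$, and
\begin{align*}
 a(s\cdot x)&=a(x)+h(s)&&\text{if }\rho(x)>1/3,\\
 |\tau(s\cdot x)-\tau(x)-h(s)|&\leq1/20&&\text{if }\rho(x)<2/3.
\end{align*}
So every $S$-edge is contained in one of the clopen sets
\[
 V_1=\{\rho>\tfrac13\},\quad
 V_2=\{\rho<\tfrac23,\ \langle\tau\rangle<\tfrac13\},\quad
 V_3=\{\rho<\tfrac23,\ \langle\tau+\tfrac12\rangle<\tfrac13\}.
\]
These sets have continuous proper colorings $c_1,c_2,c_3$, obtained by
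applying $f$ to $a$, to the integer nearest $\tau$, and to the integer
nearest $\tau+1/2$.

We merge the colorings with one shared color, as in \cite{CM}. Give $x$
the color $(i,c_i(x))$, where $i$ is least with $x\in V_i$ and
$c_i(x)\neq0$. If there is no such $i$, give it the color $0$. Adjacent
points cannot share a color $(i,j)$, because $c_i$ is proper. They cannot
both have the color $0$, because they lie in a common $V_i$. This uses at
most $3(k-1)+1$ colors.
\end{proof}

\end{document}
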